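\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Linearized Asymptotic Stability for Fractional\\ Differential Equations by Rescaling Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cong, Doan, Siegmund and Tuan that an equilibrium of a Caputo differential equation of order
$\alpha\in(0,1)$ is asymptotically stable if every eigenvalue $\lambda$ of its linearization satisfies $|\arg\lambda|>\frac{\alpha\pi}{2}$.
Plancherel's theorem yields a mean-square comparison inequality which is uniform under rescaling of time. Comparing a solution with a
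polynomial, and then with a rescaled copy of itself, proves the theorem. Mittag-Leffler functions, contour integrals and the variation of
constants formula are not needed.
\end{abstract}

\section{Introduction}
For fractional differential equations, as for ordinary ones, the usual test for the stability of an equilibrium is Lyapunov's first method: one
linearizes and locates the eigenvalues. This paper is about the theorem which justifies the test. Consider the Caputo equation of order
$\alpha\in(0,1)$
\begin{equation}\label{eq}
{}^{C}D_{0+}^{\alpha}x(t)=Ax(t)+f(x(t)),
\end{equation}
with $A\in\R^{d\times d}$ and a function $f:\R^d\to\R^d$ which vanishes at the origin and whose Lipschitz constant on small balls around the
origin tends to zero. For $f=0$, Matignon's criterion \cite{Matignon}, \cite[Theorem 7.20]{Diethelm} says that the trivial solution is
asymptotically stable exactly when $A$ has no eigenvalue in the closed convex cone
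\[
\Sigma:=\{0\}\cup\Big\{\zeta\in\C\setminus\{0\}:|\arg\zeta|\le\frac{\alpha\pi}{2}\Big\}.
\]
Cong, Doan, Siegmund and Tuan \cite{CDST} proved that this condition is also sufficient for the nonlinear equation \eqref{eq}.

Their proof, and the later ones known to us \cite{ACK,CTT}, write the solution by variation of constants. The main work is then to show that the
Mittag-Leffler kernel $t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha A)$ is integrable and that $E_\alpha(t^\alpha A)\to0$. We prove the same theorem
(Theorem~\ref{main}) without solving the linear equation. Instead, one inequality bounds the mean-square distance from a solution to any function
with the same initial value by the error with which that function satisfies the equation. We use it twice:

$\bullet$ Comparison with a polynomial shows that the mean of $|x|^2$ over $[0,T]$ stays small and tends to zero as $T\to\infty$.

$\bullet$ Comparison with the solution itself, run at a slightly lower speed, shows that $|x(T)|^2$ is at most a constant times this mean.

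Beyond calculus, the proof needs Plancherel's theorem, the triangular form of a matrix and, for the existence of solutions, Picard iteration. It
does not assume the linear case. Remark~\ref{discussion} compares it with earlier proofs and records where its ingredients come from.

Section 2 contains the definitions and a linear estimate, and Section 3 the proof of the theorem. In Section 4 the same argument gives a global
stability criterion with an optimal constant for normal matrices.

Throughout, $|\cdot|$ is the Euclidean norm on $\C^d$ or the induced matrix norm, $\sigma(A)$ is the spectrum of $A$, and
\[
\|u\|:=\Big(\int_0^1|u(s)|^2\,ds\Big)^{1/2}.
\]
The maximum norm on $\R^d$ is used in \cite{CDST}. Neither the hypotheses nor the conclusion of the theorem depend on this choice.

\section{Preliminaries}
The Riemann--Liouville integral of order $\beta>0$ and the Caputo derivative $D^\alpha={}^{C}D_{0+}^{\alpha}$ are
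\[
I^\beta u(t):=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}u(\tau)\,d\tau,\qquad D^\alpha y:=\frac{d}{dt}I^{1-\alpha}\big(y-y(0)\big).
\]
Let $X^d$ be the space of functions $y=c+I^\alpha u$ with $c\in\C^d$ and $u\in C([0,1],\C^d)$. Since
$I^{1-\alpha}I^\alpha=I^\alpha I^{1-\alpha}=I^1$, such a function has $y(0)=c$ and $D^\alpha y=u$, and every $y\in C^1([0,1],\C^d)$ belongs to
$X^d$, with $D^\alpha y=I^{1-\alpha}y'$.

As usual, a solution of $D^\alpha x=F(x)$, $x(0)=x_0$, is a continuous function with
\begin{equation}\label{volterra}
x=x_0+I^\alpha F(x),
\end{equation}
see \cite[Lemma 6.2]{Diethelm}. If $F$ has a global Lipschitz constant $L$, there is exactly one solution on $[0,\infty)$. Indeed, in the norm
$\max_{[0,T]}e^{-\gamma t}|x(t)|$ the right side of \eqref{volterra} has Lipschitz constant $L\gamma^{-\alpha}$, which is less than $1$ for large
$\gamma$. The same estimate gives uniqueness for locally Lipschitz $F$, because two solutions on $[0,T]$ take their values in a common ball.

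\begin{definition}
The trivial solution of \eqref{eq} is \emph{stable} if to each $\eps>0$ corresponds a $\delta>0$ such that all solutions with $|x(0)|<\delta$
exist on $[0,\infty)$ and satisfy $|x(t)|\le\eps$ there. It is \emph{asymptotically stable} if, in addition, all solutions with sufficiently
small $|x(0)|$ tend to zero as $t\to\infty$.
\end{definition}

The cone $\Sigma$ enters the proof through the following classical fact.

\begin{lemma}\label{sector}
If $v\in X^1$ and $v(0)=0$, then $\int_0^1(D^\alpha v)\,\overline{v}\,ds\in\Sigma$.
\end{lemma}
\begin{proof}
Write $v=I^\alpha u$ and let $\gamma>0$. Put $w(s):=e^{-\gamma s}u(s)$ on $[0,1]$ and $k(s):=e^{-\gamma s}s^{\alpha-1}/\Gamma(\alpha)$ on
$(0,\infty)$, both extended by zero to $\R$. Then $k*w=e^{-\gamma s}v$ on $[0,1]$, and $k\in L^1(\R)$ has the Fourier transform
$(\gamma+i\omega)^{-\alpha}$. By Plancherel's theorem,
\[
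\int_0^1e^{-2\gamma s}\,u\,\overline v\,ds=\int_\R w\;\overline{k*w}\,ds
=\frac1{2\pi}\int_\R(\gamma-i\omega)^{-\alpha}\,|\widehat w(\omega)|^2\,d\omega .
\]
The last integrand lies in the closed convex cone $\Sigma$, hence so does the integral. Now let $\gamma\to0$.
\end{proof}

\begin{proposition}\label{linear}
Suppose that $\rho:=\operatorname{dist}(\sigma(A),\Sigma)>0$. Then there is a constant $M=M(\alpha,A)>0$ such that
\[
\|v\|\le M\,\|\mu D^\alpha v-Av\|\qquad\text{for all }\mu>0\text{ and all }v\in X^d\text{ with }v(0)=0 .
\]
\end{proposition}
\begin{proof}
First let $v$ be scalar and $\lambda\in\sigma(A)$. By the Cauchy--Schwarz inequality and Lemma~\ref{sector},
\[
\|\mu D^\alpha v-\lambda v\|\,\|v\|\ge\Big|\,\mu\int_0^1(D^\alpha v)\,\overline v\,ds-\lambda\|v\|^2\Big|
\ge\operatorname{dist}\big(\lambda\|v\|^2,\Sigma\big)\ge\rho\|v\|^2,
\]
so that
\begin{equation}\label{scalar}
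\rho\|v\|\le\|\mu D^\alpha v-\lambda v\|.
\end{equation}
In general, after a unitary change of coordinates, $A=(a_{jk})$ is upper triangular, with its eigenvalues on the diagonal. Put
$h:=\mu D^\alpha v-Av$. Applying \eqref{scalar} to $v_j$ and $\lambda=a_{jj}$ gives
\[
\rho\|v_j\|\le\|h\|+\sum_{k>j}|a_{jk}|\,\|v_k\|.
\]
Taking $j=d,d-1,\dots,1$ in turn, we bound each $\|v_j\|$ by $\|h\|$ times a constant which depends only on $\rho$ and the $a_{jk}$.
\end{proof}

\section{Linearized Asymptotic Stability}
Let $\ell_f(r)$ be the smallest Lipschitz constant of $f$ on the ball $B_r:=\{x\in\R^d:|x|\le r\}$.

\begin{theorem}[Cong, Doan, Siegmund and Tuan {\cite[Theorem 3.1]{CDST}}]\label{main}
Let every eigenvalue $\lambda$ of $A$ satisfy $|\arg\lambda|>\frac{\alpha\pi}2$, that is, $\sigma(A)\cap\Sigma=\emptyset$. Let $f$ be locally
Lipschitz continuous with
\[
f(0)=0\qquad\text{and}\qquad\lim_{r\to0}\ell_f(r)=0 .
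\]
Then the solution $x=0$ of \eqref{eq} is asymptotically stable.
\end{theorem}

We prepare the proof in two steps:
\begin{itemize}
\item Truncation of the nonlinear part, which makes all solutions global.
\item Rescaling of time, which turns $[0,T]$ into $[0,1]$ and $T$ into the parameter $\mu=T^{-\alpha}$ of Proposition~\ref{linear}.
\end{itemize}

\subsection{Truncation of the nonlinear part}
Take $M$ from Proposition~\ref{linear} and fix $r>0$ with $\ell:=\ell_f(r)<1/M$. The nearest-point projection $P:\R^d\to B_r$ is $1$-Lipschitz,
so $g:=f\circ P$ is $\ell$-Lipschitz on $\R^d$ and agrees with $f$ on $B_r$. Put
\[
F(x):=Ax+g(x),\qquad L:=|A|+\ell,\qquad K:=\frac{M}{1-M\ell}.
\]
Then $F$ is $L$-Lipschitz and $|F(x)|\le L|x|$. For the rest of this section, $x:[0,\infty)\to\R^d$ is the solution of $D^\alpha x=F(x)$ with an
arbitrary initial value $x_0\in\R^d$.

\subsection{Rescaling of time}
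For $T>0$ define $x_T(s):=x(Ts)$, $0\le s\le1$. A substitution in \eqref{volterra} gives $x_T=x_0+T^\alpha I^\alpha F(x_T)$. Thus $x_T\in X^d$,
and
\begin{equation}\label{rescaled}
T^{-\alpha}D^\alpha x_T=F(x_T),\qquad x_T(0)=x_0 .
\end{equation}

\begin{proposition}\label{comparison}
For every $T>0$ and every $\R^d$-valued $z\in X^d$ with $z(0)=x_0$,
\begin{equation}\label{key}
\|x_T-z\|\le K\,\|T^{-\alpha}D^\alpha z-F(z)\|.
\end{equation}
\end{proposition}
\begin{proof}
Put $v:=x_T-z$ and $R:=T^{-\alpha}D^\alpha z-F(z)$. By \eqref{rescaled}, $v(0)=0$ and
\[
T^{-\alpha}D^\alpha v-Av=g(x_T)-g(z)-R .
\]
Proposition~\ref{linear} gives $\|v\|\le M\ell\|v\|+M\|R\|$, which is \eqref{key}.
\end{proof}

Two choices of $z$ give everything we need.

\begin{lemma}\label{two}
For every $T>0$ we have:
\begin{itemize}
\item[(i)] $\displaystyle\|x_T\|\le\Big(\frac{1+KL}{\sqrt{2n+1}}+\frac{Kn}{\Gamma(2-\alpha)\,T^{\alpha}}\Big)|x_0|$ \ for $n=0,1,2,\dots$;
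\item[(ii)] $|x(T)|\le C\,\|x_T\|$, where $C:=\sqrt{1+2\alpha KL}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take $z(s):=(1-s)^nx_0$. By \eqref{key},
\[
\|x_T\|\le(1+KL)\|z\|+KT^{-\alpha}\|D^\alpha z\|.
\]
Here $\|z\|=|x_0|/\sqrt{2n+1}$, and $|z'|\le n|x_0|$ gives $|D^\alpha z|=|I^{1-\alpha}z'|\le n|x_0|/\Gamma(2-\alpha)$ on $[0,1]$.

(ii) Take $z:=x_S$ with $0<S\le T$. By \eqref{rescaled},
\[
T^{-\alpha}D^\alpha x_S-F(x_S)=\big((S/T)^\alpha-1\big)F(x_S),
\]
so \eqref{key} gives $\|x_T-x_S\|\le KL\big(1-(S/T)^\alpha\big)\|x_S\|$. Since $x$ is continuous, the function
\[
V(T):=\|x_T\|^2=\frac1T\int_0^T|x(t)|^2\,dt
\]
is differentiable on $(0,\infty)$, and by the triangle inequality
\[
V(T)\le\Big(1+KL\big(1-(S/T)^\alpha\big)\Big)^2\,V(S)\qquad\text{for }T\ge S .
\]
The two sides are equal at $T=S$. Comparing their right derivatives in $T$ at that point, we get $SV'(S)\le2\alpha KL\,V(S)$. Hence, for every
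$S>0$,
\[
|x(S)|^2=\frac{d}{dS}\big(SV(S)\big)=V(S)+SV'(S)\le(1+2\alpha KL)\,V(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $C_1:=C(1+KL)$. Lemma~\ref{two}, with $n=0$ and with arbitrary $n$, gives
\[
\sup_{T\ge0}|x(T)|\le C_1|x_0|\qquad\text{and}\qquad\limsup_{T\to\infty}|x(T)|\le\frac{C_1|x_0|}{\sqrt{2n+1}} .
\]
Letting $n\to\infty$, we see that $x(T)\to0$. Given $\eps>0$, let $|x_0|<\min(\eps,r)/C_1$. Then $x$ stays in $B_r$, where $g=f$, so $x$ is the
unique solution of \eqref{eq} with initial value $x_0$. It exists on $[0,\infty)$, is bounded by $\eps$ and tends to zero.
\end{proof}

\begin{remark}[Relation to earlier work]\label{discussion}
The proof in \cite{CDST} estimates the Mittag-Leffler kernel by means of a contour integral representation. It then brings $A$ to a Jordan form
with small nilpotent part, shows that a Lyapunov--Perron operator is a contraction, and proves attractivity by a separate argument. Cong, Tuan and
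Trinh \cite{CTT} run this scheme in a weighted norm. The most direct earlier argument we know is that of Ahmad, Cygan and Karch
\cite[Theorem 3.5]{ACK}. It takes the kernel bounds as a hypothesis, which has to be verified separately for matrices; already the scalar bounds
are drawn from the asymptotic expansions of the Mittag-Leffler functions. Lyapunov's second method \cite{TT} does not give a shortcut with a
quadratic function $x^{\mathrm T}Qx$, $Q>0$: the condition $A^{\mathrm T}Q+QA<0$ excludes the eigenvalues with
$\frac{\alpha\pi}2<|\arg\lambda|\le\frac\pi2$. The simplification in the present proof is that the representation formula and the kernel bounds
are neither proved nor quoted, since they are never used.

The individual devices have the following sources.
\begin{itemize}
\item Lemma~\ref{sector} is an instance of the sectoriality of fractional powers of accretive operators, see Kato \cite{Kato}. The Plancherel
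computation is standard. For real functions it appears, for example, in McLean, Mustapha, Ali and Knio \cite[Section 2]{MMAK}, who also pass from
quadratic to pointwise estimates, for linear equations on a finite time interval.
\item Proposition~\ref{comparison} is the incremental small-gain argument of control theory, see Zames \cite{Zames}. Mousavi and Tavazoei
\cite{MT} apply $L^2$ criteria of this kind to fractional systems. They require the kernel to lie in $L^1\cap L^2$, which for \eqref{eq} forces
$\alpha>\frac12$.
\item Comparing a solution with its time dilations, as in Lemma~\ref{two}(ii), is an idea of B\'enilan and Crandall \cite{BC}. Estimates of their
type for time-fractional diffusion equations are due to Bonforte, Gualdani and Ibarrondo \cite{BGI} and to Ignat \cite{Ignat}.
\end{itemize}
Our contribution is to combine these devices into a proof of Theorem~\ref{main}, which to our knowledge has not been done before.

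Beyond Theorem~\ref{main}, the kernel method gives information which our argument does not. It yields the optimal decay rate $t^{-\alpha}$
\cite{ACK,CTT}, whereas Lemma~\ref{two} with $n=\lfloor T^{2\alpha/3}\rfloor$ yields $t^{-\alpha/3}$. It also covers time-dependent
nonlinearities of size $o(|x|)$ \cite{ACK}, whereas we use that $f$ is autonomous and has a small Lipschitz constant, as assumed in \cite{CDST}.
\end{remark}

\section{Applications}
The estimates of Section 3 hold for every $x_0$. Therefore, if $f$ itself has a global Lipschitz constant below $1/M$, they prove global
stability. For normal matrices this threshold is explicit and cannot be improved.

\begin{proposition}
Let $A\in\R^{d\times d}$ be normal, with $\rho:=\operatorname{dist}(\sigma(A),\Sigma)>0$.
\begin{itemize}
\item[(i)] If $f(0)=0$ and $f$ is $\ell$-Lipschitz on $\R^d$ with $\ell<\rho$, then the trivial solution of \eqref{eq} is stable and every
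solution tends to zero.
\item[(ii)] There is a linear $f$ with Lipschitz constant $\rho$ for which the trivial solution is not asymptotically stable.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The matrix $A$ is unitarily diagonalizable. Squaring \eqref{scalar} and summing over the components shows that Proposition~\ref{linear} holds
with $M=1/\rho$. Now apply Lemma~\ref{two} with $g:=f$, as in the proof of Theorem~\ref{main}.

(ii) Choose $\lambda\in\sigma(A)$ and $\zeta\in\Sigma$ with $|\zeta-\lambda|=\rho$, and a unit eigenvector $e$ for $\lambda$. If $\lambda$ is
real, then $\lambda=-\rho$ and $\zeta=0$, and we put $B:=\rho\,\mathrm{id}$. Otherwise $\overline e$ is an eigenvector for
$\overline\lambda\ne\lambda$, hence orthogonal to $e$, and we put
\[
B:=(\zeta-\lambda)\,ee^*+\overline{(\zeta-\lambda)\,ee^*}.
\]
In both cases $B$ is real, $|B|=\rho$ and $(A+B)e=\zeta e$. By Matignon's criterion, stated in Section 1, $f(x):=Bx$ has the required property.
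\end{proof}

For example, let $\alpha=\frac12$ and $A=\left[\begin{smallmatrix}1&-2\\2&\phantom{-}1\end{smallmatrix}\right]$. The eigenvalues $1\pm2i$ lie in
the right half-plane, at distance $1/\sqrt2$ from $\Sigma$. Hence the origin is globally asymptotically stable for every $f$ with $f(0)=0$ and
Lipschitz constant less than $1/\sqrt2$.

\begin{thebibliography}{99}

\bibitem{ACK} S.~Ahmad, S.~Cygan and G.~Karch, Tools for stability analysis of fractional reaction diffusion systems, arXiv:2507.02094 (2025).

\bibitem{BC} Ph.~B\'enilan and M.G.~Crandall, Regularizing effects of homogeneous evolution equations, in: \emph{Contributions to Analysis and
Geometry}, Johns Hopkins University Press, Baltimore, 1981, 23--39.

\bibitem{BGI} M.~Bonforte, M.~Gualdani and P.~Ibarrondo, Time-fractional porous medium type equations. Sharp time decay and regularization,
arXiv:2401.03234 (2024).

\bibitem{CDST} N.D.~Cong, T.S.~Doan, S.~Siegmund and H.T.~Tuan, Linearized asymptotic stability for fractional differential equations,
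\emph{Electron. J. Qual. Theory Differ. Equ.} 2016, No.~39, 1--13; arXiv:1512.04989.

\bibitem{CTT} N.D.~Cong, H.T.~Tuan and H.~Trinh, On asymptotic properties of solutions to fractional differential equations, arXiv:1810.12520
(2018).

\bibitem{Diethelm} K.~Diethelm, \emph{The Analysis of Fractional Differential Equations}, Lecture Notes in Mathematics 2004, Springer, Berlin,
2010.

\bibitem{Ignat} L.I.~Ignat, Energy methods and optimal decay for time-fractional equations, arXiv:2611.07185 (2026).

\bibitem{Kato} T.~Kato, Fractional powers of dissipative operators, \emph{J. Math. Soc. Japan} 13 (1961), 246--274.

\bibitem{Matignon} D.~Matignon, Stability results for fractional differential equations with applications to control processing, in:
\emph{Computational Engineering in Systems Applications}, Vol.~2, Lille, 1996, 963--968.

\bibitem{MMAK} W.~McLean, K.~Mustapha, R.~Ali and O.~Knio, Well-posedness of time-fractional, advection-diffusion-reaction equations,
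arXiv:1810.04836 (2018).

\bibitem{MT} S.S.~Mousavi and M.S.~Tavazoei, Stability analysis of fractional order systems described in the Lur'e structure, arXiv:1512.02432
(2015).

\bibitem{TT} H.T.~Tuan and H.~Trinh, Stability of fractional-order nonlinear systems by Lyapunov direct method, arXiv:1712.02921 (2017).

\bibitem{Zames} G.~Zames, On the input-output stability of time-varying nonlinear feedback systems, Part I, \emph{IEEE Trans. Automat. Control}
11 (1966), 228--238.

\end{thebibliography}
\end{document}
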